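\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the spectrum of the Witten Laplacian
can be prescribed with multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\textsc{R\'esum\'e.---}
Nous red\'emontrons de fa\c con directe le th\'eor\`eme de P.~Jammes sur la
prescription, avec multiplicit\'e et \`a volume fix\'e, des premi\`eres valeurs
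propres du laplacien de Witten. L'argument vaut aussi en dimension~3.

\medskip
\textsc{Abstract.---}
We give a direct proof of P.~Jammes's theorem that the volume and the first
eigenvalues of the Witten Laplacian on coexact forms of degrees
$1,\dots,n-1$ can be chosen freely, multiplicities included. One estimate
reduces the problem to prescribing a norm on the cohomology of a domain.
The argument also covers dimension~3. For the absolute boundary condition,
the original statement needs one more hypothesis, which we show to be
necessary and sufficient.

Keywords: Witten Laplacian, inverse spectral problem, multiple eigenvalues.

\medskip
MSC2020: 58J50}

\section{Introduction}
On a closed surface, the topology limits how often the $k$-th eigenvalue of
the Laplacian can be repeated; this goes back to S.~Y.~Cheng \cite{ch76}.
There is no such limit from dimension~3 on, where Y.~Colin de Verdi\`ere
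(\cite{cdv86}, \cite{cdv87}) realised every finite list of positive numbers,
repetitions included, as the first nonzero eigenvalues of a metric.
J.~Lohkamp \cite{lo96} later added the volume to the data.

For the Hodge Laplacian on forms, P.~Gu\'erini \cite{gu04} treated lists
without repetitions. P.~Jammes \cite{ja11} allowed repetitions in dimension
at least~6, except near the middle degree and for the first eigenvalue on
1-forms. In \cite{ja12} he removed these exceptions, in dimension at
least~4, by passing to the Witten Laplacian. Our purpose is to give a
simpler proof of this last theorem.

Let $(M^n,g)$ be a compact Riemannian manifold and $\varphi\in C^\infty(M)$.
Put $\tilde\de=e^{-\varphi}\de e^{\varphi}$, and let $\tilde\delta$ be its
formal adjoint. The Witten Laplacian \cite{wi82} is
$\tilde\Delta_\varphi=\tilde\de\tilde\delta+\tilde\delta\tilde\de$.
If $M$ has a boundary, with unit normal $\nu$, we impose either the
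\emph{absolute} condition ($\iota_\nu\omega$ and $\iota_\nu\tilde\de\omega$
vanish on $\partial M$) or the \emph{relative} one ($\omega$ and
$\tilde\delta\omega$ pull back to zero on $\partial M$). The eigenvalues
on coexact $p$-forms are written
\[
0<\tilde\mu_{p,1}(M,g,\varphi)\le\tilde\mu_{p,2}(M,g,\varphi)\le\cdots.
\]

\begin{theo}\label{intro:th}
Let $M$ be a compact connected orientable manifold of dimension $n\ge3$,
either closed or with one of the two boundary conditions. Let $V>0$,
$N\ge1$, and $0<a_{p,1}\le\dots\le a_{p,N}$ for $1\le p\le n-1$.
If $\partial M\ne\emptyset$, the condition is absolute and $N\ge2$, assume that
$a_{n-1,1}<a_{n-1,2}$. Then there are a smooth metric $g$ and a smooth
function $\varphi$ on $M$ such that
\begin{itemize}
\item $\tilde\mu_{p,k}(M,g,\varphi)=a_{p,k}$ for $1\le p\le n-1$ and
$1\le k\le N$;
\item $\Vol(M,g)=V$.
\end{itemize}
\end{theo}

\begin{remark}
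For $n\ge4$ this is the main theorem of \cite{ja12}, except that the
hypothesis $a_{n-1,1}<a_{n-1,2}$ does not appear there (we refer to the
arXiv version). It cannot be dropped. If $\partial M\neq\emptyset$ and the
condition is absolute, every $n$-form is exact, so the $\tilde\mu_{n-1,k}$
make up the whole spectrum in degree $n$. On $n$-forms $f\,\de v_g$, the
operator $\tilde\Delta_\varphi$ is a Schr\"odinger operator acting on $f$
with the Dirichlet condition, and its first eigenvalue is simple.
Theorem~\ref{intro:th} therefore covers every case in which the conclusion
can hold.
\end{remark}

In dimension~3, the multiplicities obtained in \cite{ja12} depend on the
surfaces embedded in $M$. Theorem~\ref{intro:th} shows that the topology
plays no role:

\begin{cor}
On any compact connected orientable 3-manifold, every positive integer is
the multiplicity of $\tilde\mu_{1,1}(M,g,\varphi)$ for some $(g,\varphi)$.
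\end{cor}

The proof in \cite{ja12}, the only one we know of, starts from Colin de
Verdi\`ere's theorem as refined in \cite{ja11} and proceeds by induction on
the dimension. It uses a theorem of convergence to the spectrum of a domain,
a lower bound in weighted conformal classes, the Ann\'e--Colbois theorem on
removing balls \cite{ac93}, and the Gentile--Pagliara metrics \cite{gp95}.
We need none of these results. Our tools are the Hodge decomposition,
standard facts on Sobolev spaces, and Brouwer's theorem.

We place a large weight on a domain $U$. Each cohomology class of $U$ that
does not extend to $M$ then creates a small eigenvalue. Jammes describes
these eigenvalues in \cite{ja11} and \cite{ja12}, and in \cite{ja12} he
chooses his domains so as to avoid them. Here they are the ones we
prescribe. After rescaling, all other eigenvalues tend to infinity, and
what remains is a pair of quadratic forms on $H^p(U)$ that can be adjusted
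by hand.

Several ideas are Colin de Verdi\`ere's (\cite{cdv86}, \cite{cdv87},
\cite{cdv88}): degenerating to a finite model, correcting the error by a
topological argument, and the complete graph that we use in degree $n-1$.
For functions, a recent implementation with weights on fixed rooms and
tubes is given in \cite{clz26}.

Section~\ref{hodge} collects what we need from Hodge theory.
Section~\ref{conv} carries out the reduction to a matrix, at fixed volume.
Section~\ref{multi} prescribes this matrix and proves
Theorem~\ref{intro:th}.

\section{Hodge theory with a weight}\label{hodge}
\subsection{Characterisation of the spectrum}
We write $\Omega^p(M)$ for the space of smooth $p$-forms. Under the relative
condition we also require them to pull back to zero on $\partial M$.
On $M$, the words \emph{exact} and \emph{primitive} refer to this complex.
On subdomains of $M$ no boundary condition is imposed.

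Multiplication by $e^\varphi$ is an isometry from $L^2(\de v_g)$ to
$L^2(e^{-2\varphi}\de v_g)$ which turns $\tilde\de$ into $\de$. This leads
to the following form of J.~Dodziuk's principle \cite{do82}, which is also
the starting point of \cite{ja12}. For $\omega\in\de\Omega^p(M)$ put
\begin{equation}\label{hodge:qm}
q(\omega)=\int_M|\omega|_g^2e^{-2\varphi}\de v_g,\qquad
m(\omega)=\inf_{\de\theta=\omega}\int_M|\theta|_g^2e^{-2\varphi}\de v_g .
\end{equation}
Let $\mathcal E$ be the $L^2$ closure of $\de\Omega^p(M)$, with the inner
product $q$.

\begin{proposition}\label{hodge:spec}
We have $m(\omega)=q(T\omega,\omega)$, where $T$ is a compact self-adjoint
operator on $\mathcal E$ with eigenvalues
$1/\tilde\mu_{p,k}(M,g,\varphi)$, $k\ge1$.
\end{proposition}

\begin{proof}
Let $(e^{-\varphi}\theta_k)$ be an orthonormal basis of coexact eigenforms.
The $\de\theta_k$ form an orthogonal basis of $\mathcal E$, with
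$q(\de\theta_k)=\tilde\mu_{p,k}$. The smallest primitive of
$\sum x_k\de\theta_k$ is $\sum x_k\theta_k$, of squared norm $\sum x_k^2$.
\end{proof}

\subsection{Estimates for primitives}\label{hodge:facts}
Let $X$ be a compact Riemannian manifold with smooth, possibly empty,
boundary, and let $\rho>0$ be a smooth function on $X$. We use the following
classical facts. See \cite{sc95} or \cite[ch.~5]{ta96} for (a) and (b),
\cite{hn06} and \cite{lp10} for the weighted setting, and \cite{se64}
for~(c).

\begin{itemize}
\item[(a)] Every smooth form $\theta$ on $X$ is a sum
$\theta=\de\beta+h+\gamma$ of three smooth forms, orthogonal in
$L^2(\rho\,\de v)$. The form $h$ is closed and has least weighted norm in its
de~Rham class. The form $\gamma$ is the primitive of $\de\theta$ of least
weighted norm. Both $\alpha=h$ and $\alpha=\gamma$ satisfy
\begin{equation}\label{hodge:coclosed}
\delta(\rho\alpha)=0\ \text{ in }X,\qquad
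\iota_\nu\alpha=0\ \text{ on }\partial X.
\end{equation}

\item[(b)] We have $\|h\|_{H^1}\le C\|\theta\|_{L^2}$ and
$\|\gamma\|_{H^1}\le C\|\de\theta\|_{L^2}$, where $C$ depends only on $X$
and on a bound for $\|\log\rho\|_{C^1}$. For $\rho=1$ we also have
$\|\gamma\|_{H^2}\le C\|\de\theta\|_{H^1}$, and the same bounds hold for the
smallest primitive in the relative complex.

\item[(c)] If $X$ is a domain in the interior of $M$, every smooth form
$\alpha$ on $X$ has a smooth extension $\bar\alpha$ to $M$, vanishing near
$\partial M$, with $\|\bar\alpha\|_{H^k(M)}\le C\|\alpha\|_{H^k(X)}$ for
$k=1,2$.
\end{itemize}

The dependence on $\rho$ in (b) follows from Gaffney's inequality
$\|\alpha\|_{H^1}\le C(\|\alpha\|_{L^2}+\|\de\alpha\|_{L^2}
+\|\delta\alpha\|_{L^2})$, since \eqref{hodge:coclosed} gives
$\delta\alpha=\iota_{\nabla\log\rho}\alpha$.

The volume will be stored in a ball with a Gaussian weight. There we
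replace (b) by a special case of the weighted Reilly formula (see
\cite{lp17}), whose proof we include.

\begin{lem}\label{hodge:gauss}
Let $B=\{|y|\le1\}\subset\R^n$, $\eps>0$ and $\rho=e^{(1-|y|^2)/2\eps}$.
If a smooth form $\gamma$ of degree $p\ge1$ satisfies
\eqref{hodge:coclosed} on $B$, then
\[
\int_B\bigl(|\nabla\gamma|^2+\eps^{-1}|\gamma|^2\bigr)\rho
\le\int_B|\de\gamma|^2\rho .
\]
\end{lem}

\begin{proof}
Put $\gamma_j=\iota_{\partial_j}\gamma$ and $\xi=\sum y_j\gamma_j$, and note
that $\sum|\gamma_j|^2=p|\gamma|^2$. The hypotheses say that
$\sum\partial_k\gamma_k=\xi/\eps$ in $B$ and $\xi=0$ on $\partial B$.
From $\sum_ky_k\partial_j\gamma_k=\partial_j\xi-\gamma_j$ we get
$\sum_k\partial_k(\rho\,\partial_j\gamma_k)=\rho\gamma_j/\eps$. Since
$|\nabla\gamma|^2-|\de\gamma|^2
=\sum_{j,k}\langle\partial_k\gamma_j,\partial_j\gamma_k\rangle$,
integration by parts gives
\[
\int_B\bigl(|\nabla\gamma|^2-|\de\gamma|^2\bigr)\rho
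=\int_{\partial B}\sum_j\langle\gamma_j,\partial_j\xi-\gamma_j\rangle
-\frac p\eps\int_B|\gamma|^2\rho .
\]
On $\partial B$ we have $\partial_j\xi=y_j\partial_\nu\xi$, so
$\sum\langle\gamma_j,\partial_j\xi\rangle
=\langle\xi,\partial_\nu\xi\rangle=0$. The boundary term is therefore
nonpositive.
\end{proof}

\section{Convergence of the spectrum to that of a matrix}\label{conv}
Fix a metric $g_0$ on $M$, a compact domain $U$ with smooth boundary (not
necessarily connected), and a ball $B$ disjoint from $U$ and isometric to
the Euclidean unit ball. Assume that $K=U\cup B$ lies in an open subset of
the interior of $M$ diffeomorphic to $\R^n$. Then every closed form of
positive degree on $M$ is exact on $K$. From now on, norms, integrals and
volumes refer to $g_0$ unless another metric is named.

For $1\le p\le n-1$ and a smooth weight $\rho\ge0$, define two quadratic
forms on the de~Rham cohomology $H^p(U)$:
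\begin{align*}
G_\rho(c)&=\inf_{\alpha\in c}\int_U|\alpha|^2\rho,\\
Q(c)&=\inf\Bigl\{\int_M|\de\theta|^2:\ \theta\in\Omega^p(M),\
\de\theta=0\text{ on }K,\ [\theta_{|U}]=c\Bigr\}.
\end{align*}
By (a), $G_\rho$ is positive definite if $\rho>0$. By (c), $Q$ is finite.
If $\theta$ competes for $Q(c)$, the smallest primitive of $\de\theta$ on
$M$ also restricts to the class $c$, so (b) gives $G_1(c)\le CQ(c)$.
Thus $Q$ is positive definite. We take it as the Euclidean structure of
$H^p(U)$, and use it to identify quadratic forms with elements of the space
$\Sym H^p(U)$ of symmetric endomorphisms.

\begin{theo}\label{conv:th}
Let $(\rho_A)$ be a family of smooth positive functions on $M$, depending
continuously in the $C^1$ topology on a parameter $A$ in a compact metric
space $\mathcal A$. Let $V,\eta>0$. There are a metric $g$ of volume $V$,
functions $\varphi_A\in C^\infty(M)$, and continuous maps
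$\Phi_p:\mathcal A\to\Sym H^p(U)$, $1\le p\le n-1$, such that for all $A$
and $p$:
\begin{enumerate}
\item the eigenvalues of $\Phi_p(A)$ are the numbers
$1/\tilde\mu_{p,k}(M,g,\varphi_A)$ with $1\le k\le\dim H^p(U)$;
\item $\|\Phi_p(A)-G_{\rho_A}\|\le\eta$.
\end{enumerate}
\end{theo}

The construction depends on a small number $\eps>0$. Constants $C$ are
independent of $\eps$ and $A$, and $o(1)$ denotes a quantity tending to zero
with $\eps$, uniformly in $A$.

Let $\rho$ be equal to $\rho_A$ near $U$ and to $e^{(1-|y|^2)/2\eps}$ near
$B$, the coordinates $y$ being extended slightly beyond $B$. Choose a smooth
cutoff $\chi:M\to[0,1]$, independent of $A$ and equal to $1$ on $K$, such
that the layer $L=\supp\chi\setminus K$ is thin enough to have
\begin{equation}\label{conv:layer}
\eps\le\rho\le C\ \text{ on }L,\qquad \Vol(L)^{2/n}\le\eps^{n+1}.
\end{equation}
Let $\chi_B$ be the part of $\chi$ supported near $B$, and set
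\[
u=\eps+s\chi_B,\qquad w=1-\chi+\chi\rho/\eps,\qquad
g=u\,g_0,\qquad e^{-2\varphi_A}=u^{n/2}w .
\]
For small $\eps$, the volume of $g$ is less than $V$ when $s=0$ and greater
than $V$ when $s=(V/\Vol B)^{2/n}$. We fix $s$ in between so that
$\Vol(M,g)=V$. This choice does not involve $A$, and $u\le C$.

Fix $p$. After dividing both forms in \eqref{hodge:qm} by $\eps^{n-1-p}$,
which does not change $T$, we have
\[
q(\omega)=\int_M|\omega|^2\sigma,\qquad
m(\omega)=\inf_{\de\theta=\omega}\int_M|\theta|^2u\sigma,\qquad
\sigma=(u/\eps)^{n-1-p}w .
\]
Since $\sigma\ge1$ on $M$ and $\sigma\ge\rho/\eps$ on $K$,
\begin{equation}\label{conv:omega}
\int_M|\omega|^2\le q(\omega),\qquad
\int_K|\omega|^2\rho\le\eps\,q(\omega).
\end{equation}

Given $\omega=\de\theta$, decompose $\theta_{|K}=\de\beta+h+\gamma$ as in
(a), with the weight $\rho$. Two primitives of $\omega$ differ on $K$ by an
exact form, so $h$ and $\gamma$ depend only on $\omega$. Moreover $h=0$
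on $B$. We define
\[
\pi\omega=[h_{|U}]\in H^p(U).
\]

\begin{lem}\label{conv:lem}
The map $\pi$ extends to a bounded operator $\mathcal E\to H^p(U)$, and
\begin{enumerate}
\item[(i)] $G_\rho(\pi\omega)\le m(\omega)\le
G_\rho(\pi\omega)+C\eps\,q(\omega)$;
\item[(ii)] $\pi\pi^*=\Id+o(1)$, the adjoint being taken for $q$ and $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega\in\de\Omega^p(M)$ with $q(\omega)=1$, and let $\theta_0$ be its
smallest primitive on $(M,g_0)$ for the weight $1$. By \eqref{conv:omega},
by (b) on $M$ and on $U$, and by Lemma~\ref{hodge:gauss} on $B$,
\begin{equation}\label{conv:h1}
\|\theta_0\|_{H^1(M)}\le C,\qquad \|h\|_{H^1(K)}\le C,\qquad
\|\gamma\|_{H^1(K)}\le C\sqrt\eps .
\end{equation}
In particular $\pi$ is bounded.

(i) On $U$ we have $u\sigma=\rho$. By orthogonality, every primitive
$\theta$ of $\omega$ satisfies
$\int_U|\theta|^2\rho\ge\int_U|h|^2\rho=G_\rho(\pi\omega)$. This is the
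lower bound.

The form $\theta_0-h-\gamma$ is exact on $K$ and bounded in $H^1$. By (b)
with the weight $1$, it has a primitive $\beta$ with
$\|\beta\|_{H^2(K)}\le C$. Then $\theta=\theta_0-\de\bar\beta$ is a
primitive of $\omega$ such that
\[
\theta_{|K}=h+\gamma,\qquad\|\theta\|_{H^1(M)}\le C .
\]
We estimate $\int|\theta|^2u\sigma$ on four regions.
\begin{itemize}
\item On $U$ it equals $G_\rho(\pi\omega)+\int_U|\gamma|^2\rho$, and the
last term is at most $C\eps$.
\item On $B$, $\sigma$ is a constant multiple of $\rho$ and $u\le C$.
Lemma~\ref{hodge:gauss} bounds the integral by
$C\eps\int_B|\omega|^2\sigma\le C\eps$.
\item On $L$ we have $u\sigma\le C\eps^{-n}$. The H\"older and Sobolev
inequalities and \eqref{conv:layer} bound the integral by
$C\eps^{-n}\Vol(L)^{2/n}\|\theta\|_{H^1(M)}^2\le C\eps$.
\item Elsewhere $u\sigma=\eps$, so the integral is at most $C\eps$.
\end{itemize}
Adding these gives the upper bound.

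(ii) The form $\theta_0-\bar\gamma$ competes for $Q(\pi\omega)$. By
\eqref{conv:omega} and \eqref{conv:h1},
\[
Q(\pi\omega)^{1/2}\le\|\omega-\de\bar\gamma\|_{L^2(M)}\le1+C\sqrt\eps .
\]
Hence $\pi\pi^*\le(1+o(1))\Id$. Conversely, let $Q(c)=1$, and fix a
competitor $\theta$ for $Q(c)$. Then $\pi\de\theta=c$, so
$1=q(\pi^*c,\de\theta)^2\le q(\pi^*c)\,q(\de\theta)$. Since $\de\theta=0$ on
$K$ and $\sigma=1$ outside $K\cup L$,
\[
q(\de\theta)\le\int_M|\de\theta|^2+C\eps^{-n}\Vol(L)\sup|\de\theta|^2
=\int_M|\de\theta|^2+o(1).
\]
The last integral can be taken arbitrarily close to $1$, so
$q(\pi^*c)\ge1-o(1)$. Thus, in an orthonormal basis, the diagonal entries of
$\pi\pi^*$ are at least $1-o(1)$. Together with the upper bound, this
proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv:th}]
Put $b=\dim H^p(U)$ and $G=G_{\rho_A}$. By compactness,
$C^{-1}\Id\le G\le C\Id$. Part (i) of the lemma says that
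\[
\pi^*G\pi\le T\le\pi^*G\pi+C\eps\Id .
\]
By (ii) and the min-max principle, the $b$ largest eigenvalues of $T$ stay
away from zero as $\eps\to0$, while the others are at most $C\eps$. Let $P$
be the spectral projection for the $b$ largest. For $\omega\in\ker P$ we have
$G(\pi\omega)\le m(\omega)\le C\eps\,q(\omega)$, so $\pi P=\pi+o(1)$ and
$\pi P\pi^*=\Id+o(1)$. Therefore
\[
J=P\pi^*(\pi P\pi^*)^{-1/2}=\pi^*+o(1)
\]
is an isometry from $H^p(U)$ onto the range of $P$. Set $\Phi_p(A)=J^*TJ$.
The first assertion follows from Proposition~\ref{hodge:spec}. The second
holds for small $\eps$ because
\[
J^*TJ=\pi\pi^*G\,\pi\pi^*+o(1)=G+o(1).
\]

It remains to check continuity in $A$, with $\eps$ fixed. The topological
vector space $\mathcal E$ does not depend on $A$. The forms $q$ and $m$ are
continuous in norm, because the ratio of the weights for two nearby
parameters is uniformly close to $1$. The same holds for $\pi$, since
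$\pi\omega$ is the class of the projection of $\theta_{0|U}$ on the closed
forms in $L^2(U,\rho_A)$, and the projection on a fixed closed subspace
depends continuously on the inner product. Hence $T$ and $\pi^*$ are
continuous. So is $P$, by the spectral gap, and finally so is~$\Phi_p$.
\end{proof}

\section{Application to the prescription of the spectrum}\label{multi}
We now choose the domain. In a coordinate ball in the interior of $M$, take
a closed ball $B$ and domains $U_1,\dots,U_{n-1}$, all disjoint, as follows.
\begin{itemize}
\item For $p\le n-2$, $U_p$ is the boundary connected sum of $N$ copies of
$S^p\times D^{n-p}$.
\item $U_{n-1}$ is a closed ball from whose interior $N$ small open balls
$W_1,\dots,W_N$ with disjoint closures have been removed.
\end{itemize}
The reduced cohomology of $U_p$ is $\R^N$, concentrated in degree $p$.
Thus $U=\bigcup U_p$ satisfies $H^p(U)=H^p(U_p)\simeq\R^N$, and in degree
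$p$ the form $G_\rho$ depends only on $\rho_{|U_p}$. Put
$W_0=M\setminus(U\cup B\cup W_1\cup\dots\cup W_N)$. We choose $g_0$ so that
$B$ is a Euclidean unit ball and each of $W_0,\dots,W_N$ has volume~$1$.
This fixes $Q$ in every degree.

\begin{proposition}\label{multi:prop}
Let the $a_{p,k}$ be as in Theorem~\ref{intro:th}. For each $p$ there is a
closed ball $\mathcal A_p\subset\Sym H^p(U)$ of positive radius, whose
centre $A_p^0$ has eigenvalues $1/a_{p,1},\dots,1/a_{p,N}$, with the
following property. For every $\eta>0$ there is a $C^1$-continuous family
$(\rho_A)_{A\in\mathcal A_p}$ of smooth positive functions on $M$ such that
$\|G_{\rho_A}-A\|\le\eta$ on $H^p(U)$ for all $A\in\mathcal A_p$.
\end{proposition}

We need two lemmas. For $x\in\R^N$ we always set $x_0=0$. The squares
\begin{equation}\label{multi:basis}
(x_i-x_j)^2,\qquad 0\le i<j\le N,
\end{equation}
form a basis of the quadratic forms on $\R^N$. Let $S_0$ be the outer
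boundary sphere of $U_{n-1}$, and $S_i=\partial W_i$ for $i\ge1$. For a
weight $\tau\ge0$ put
\[
F_\tau(x)=\inf\Bigl\{\int_{U_{n-1}}|\de f|^2\tau:\
f\in C^\infty(U_{n-1}),\ f=x_i\text{ on }S_i,\ 0\le i\le N\Bigr\}.
\]
The first lemma says that weights with disjoint supports act independently.

\begin{lem}\label{multi:add}
Let $\psi_e\ge0$ be finitely many smooth functions with disjoint supports,
and let $\tau=\zeta+\sum t_e\psi_e$ with $\zeta,t_e>0$. As $\zeta\to0$,
\[
G_\tau\to\sum t_eG_{\psi_e}\quad\text{and}\quad
F_\tau\to\sum t_eF_{\psi_e},
\]
uniformly for bounded $(t_e)$.
\end{lem}

\begin{proof}
Clearly $G_\tau\ge\sum t_eG_{\psi_e}$. Fix $\alpha\in c$ and $\eta>0$, and
choose $\beta_e$ such that $\alpha+\de\beta_e$ realises $G_{\psi_e}(c)$ up
to $\eta$. A partition of unity gives a form $\beta$ equal to $\beta_e$ near
$\supp\psi_e$ for every $e$. Then
\[
G_\tau(c)\le\sum t_e\bigl(G_{\psi_e}(c)+\eta\bigr)
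+\zeta\int_U|\alpha+\de\beta|^2 .
\]
This gives convergence for each $c$, uniformly in $(t_e)$, which suffices
in finite dimension. For $F_\tau$, patch almost minimising functions in the
same way; this preserves their boundary values.
\end{proof}

The second lemma concerns degree $n-1$. We use the periods
$c_i=\int_{\partial W_i}c$, $1\le i\le N$, as coordinates on $H^{n-1}(U)$.
A positive definite form $A$ on this space has a dual form
$A^\vee(x)=\sup_{c\ne0}(\sum x_ic_i)^2/A(c)$, whose matrix is the inverse of
that of $A$.

\begin{lem}\label{multi:dual}
In degree $n-1$ we have $G_\rho^\vee=F_{1/\rho}$ for $\rho>0$. If
$\partial M\ne\emptyset$ and the condition is absolute, then
$Q^\vee(x)=\sum_{i=1}^Nx_i^2$. In the other cases,
\[
Q^\vee(x)=\frac1{N+1}\sum_{0\le i<j\le N}(x_i-x_j)^2 .
\]
\end{lem}

\begin{proof}
Let $f$ be the minimiser for $F_{1/\rho}(x)$. For $\alpha\in c$, Stokes's
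formula and the Cauchy--Schwarz inequality give
\[
\Bigl(\sum x_ic_i\Bigr)^2=\Bigl(\int_{U_{n-1}}\de f\wedge\alpha\Bigr)^2
\le F_{1/\rho}(x)\int_{U_{n-1}}|\alpha|^2\rho .
\]
Equality holds for $\alpha=\rho^{-1}{*\de f}$, which is closed by the Euler
equation of $f$. This proves the first formula.

By Stokes's formula again, $Q(c)$ is the infimum of $\int_M|\omega|^2$ over
the exact $n$-forms that vanish on $K$ and satisfy $\int_{W_i}\omega=c_i$
for $i\ge1$. If $\partial M\ne\emptyset$ and the condition is absolute,
every $n$-form is exact, so $Q(c)=\sum_{i=1}^Nc_i^2$. In the other cases,
exactness means $\int_M\omega=0$, so $Q(c)=\sum_{i=0}^Nc_i^2$ with
$c_0=-\sum_{i\ge1}c_i$. Then $Q^\vee(x)$ is the squared norm of the
projection of $(x_0,\dots,x_N)$ on the hyperplane of vectors with sum zero,
which is the stated expression.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multi:prop}]
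\emph{Degrees $p\le n-2$.} Take any $A_p^0$ with the required eigenvalues.
Being positive definite, it is linearly equivalent to the sum of the
squares \eqref{multi:basis}. So $A^0_p$ has positive coordinates in a basis
of the form $(\ell_e^2)$, with $\ell_e\in H^p(U_p)^*=H_p(U_p;\R)$. This
property survives small perturbations and rescalings of the $\ell_e$. We may
therefore assume that each $\ell_e$ is an integral homology class.

These classes are represented by pairwise disjoint, closed, connected,
oriented submanifolds $\Sigma_e$ in the interior of $U_p$. Indeed, if
$\ell_e$ has coordinates $(k_1,\dots,k_N)$, take $|k_i|$ spheres
$S^p\times\{z\}$ in the $i$-th copy of $S^p\times D^{n-p}$, oriented by the
sign of $k_i$. Use different interior points $z$ for all spheres and all $e$.
Then join the spheres belonging to the same $e$ by embedded connected sums
along disjoint arcs. Since the codimension is at least~2 and $n\ge3$, such
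arcs exist, and the tubes can be twisted to match the orientations.

Take disjoint tubular neighbourhoods of the $\Sigma_e$, and in each one a
smooth compactly supported function $\psi_e\ge0$ that is positive on
$\Sigma_e$. If $\ell_e(c)=0$, then $c$ restricts to zero on this
neighbourhood, because $\Sigma_e$ is connected. So $c$ has a representative
vanishing on $\supp\psi_e$, and $G_{\psi_e}(c)=0$. On the other hand,
pairing with a Thom form of $\Sigma_e$ supported in $\{\psi_e>0\}$ gives
$\ell_e(c)^2\le CG_{\psi_e}(c)$ for all $c$. Thus $G_{\psi_e}$ is a positive
multiple of $\ell_e^2$, and we scale $\psi_e$ so that
$G_{\psi_e}=\ell_e^2$.

For $A$ in a small ball $\mathcal A_p$ around $A_p^0$, write
$A=\sum t_e(A)\ell_e^2$ with $t_e(A)>0$. By Lemma~\ref{multi:add}, the weights
$\rho_A=\zeta+\sum t_e(A)\psi_e$ have the required property for small
$\zeta$.

\medskip
\emph{Degree $n-1$.} Write $a_k=a_{n-1,k}$. Following a construction of
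G.~W.~Soules \cite{so83} (see \cite{dlv19} for graph Laplacians), set
\[
R=a_1Q^\vee+\sum_{k=2}^N(a_k-a_{k-1})R_k,\qquad
R_k(x)=\frac1{N-k+2}\sum_{k-1\le i<j\le N}(x_i-x_j)^2 .
\]
Lemma~\ref{multi:dual} identifies $(\R^N,Q^\vee)$ either with Euclidean
$\R^N$ or with the hyperplane of vectors of sum zero in $\R^{N+1}$. In both
cases, $R_k$ is the squared norm of the projection on the vectors of sum zero
supported in $\{k-1,\dots,N\}$. These subspaces are nested and have
dimension $N-k+1$. Hence the eigenvalues of $R$ relative to $Q^\vee$ are
$a_1,\dots,a_N$, and the form $A^0_{n-1}$ whose dual is $R$ has the required
eigenvalues.

All coordinates of $R$ in the basis \eqref{multi:basis} are positive. In the
closed and relative cases, the term $a_1Q^\vee$ already ensures this. In the
remaining case, $a_1Q^\vee$ takes care of the pairs with $i=0$, and
$(a_2-a_1)R_2$ of the others; this is the only use of the hypothesis
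$a_1<a_2$. For $A$ in a small ball $\mathcal A_{n-1}$ around $A^0_{n-1}$, we
can therefore write
\[
A^\vee(x)=\sum_{i<j}t_{ij}(A)(x_i-x_j)^2
\]
with continuous coefficients $t_{ij}(A)>0$.

Since $n\ge3$, there are disjoint arcs in $U_{n-1}$ joining $S_i$ to $S_j$
for all $i<j$, which meet the boundary transversally and only at their ends.
Let $\psi_{ij}\ge0$ be smooth functions on $M$, positive on these arcs and
supported in small disjoint neighbourhoods of them. If $x_i=x_j$, one can
take $f$ constant near $\supp\psi_{ij}$, so $F_{\psi_{ij}}(x)=0$.
Integrating $\de f$ along nearby parallel arcs gives
$(x_i-x_j)^2\le CF_{\psi_{ij}}(x)$ for all $x$. After scaling, we thus have
$F_{\psi_{ij}}(x)=(x_i-x_j)^2$. Put
\[
\rho_A=\Bigl(\zeta+\sum_{i<j}t_{ij}(A)\psi_{ij}\Bigr)^{-1}.
\]
By Lemmas~\ref{multi:add} and~\ref{multi:dual}, $G_{\rho_A}^\vee\to A^\vee$ as
$\zeta\to0$, uniformly on $\mathcal A_{n-1}$. Taking inverses,
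$G_{\rho_A}\to A$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:th}]
Let $\mathcal A=\mathcal A_1\times\dots\times\mathcal A_{n-1}$, with centre
$A^0$, and let $2\eta$ be the smallest of the radii. For
$A=(A_p)\in\mathcal A$, use a fixed partition of unity to form a weight
$\rho_A$ that agrees on each $U_p$ with the weight attached to $A_p$ by
Proposition~\ref{multi:prop}. Theorem~\ref{conv:th} gives a metric $g$ of
volume $V$, functions $\varphi_A$, and a continuous map $\Phi=(\Phi_p)$ with
\[
\|\Phi_p(A)-A_p\|\le2\eta\qquad\text{for all $p$ and $A$.}
\]
The map $A\mapsto A^0+A-\Phi(A)$ therefore sends the compact convex set
$\mathcal A$ into itself. By Brouwer's theorem it has a fixed point $A$,
and then $\Phi_p(A)=A_p^0$ for every $p$. Comparing eigenvalues gives
$\tilde\mu_{p,k}(M,g,\varphi_A)=a_{p,k}$ for $1\le p\le n-1$ and
$1\le k\le N$.
\end{proof}

\end{document}
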